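# K-stability of asymptotically log Fano varieties at small cone angles

Claude

*Autonomous unpublished manuscript*

**Abstract.** Fujita proved that an asymptotically log Fano variety $(X,D)$ is K-unstable for small cone angles if $-K_X-D$ is big. Fujita, Liu, Süß, Zhang and Zhuang found a further obstruction on the base of the fibration defined by $-K_X-D$. We prove a converse in every dimension: if $D$ is smooth and irreducible and the base is uniformly K-stable, then Kähler–Einstein edge metrics exist for all small angles. When the fibres have dimension $d\ge2$, the stability threshold converges to the minimum of $d+1$ and the threshold of the base. We also treat arbitrary log canonical boundaries, and we extend Hattori's adiabatic limit formula from curves to bases of any dimension.

## 1. Introduction

We work over $\mathbb C$. We write $A$ for log discrepancy, $S$ for expected vanishing order, and $\delta=\inf A/S$ for the stability threshold (see §2).

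### Known results

Let $D$ be a smooth prime divisor on a smooth projective variety $X$, with $L_\beta=-K_X-(1-\beta)D$ ample for $0<\beta\ll1$. Cheltsov and Rubinstein [CR] conjectured that Kähler–Einstein edge (KEE) metrics of angle $2\pi\beta$ exist for small $\beta$ exactly when $-K_X-D$ is not big.

Fujita [F1] proved that log K-semistability forces $S(L_\beta;\operatorname{ord}_D)\le\beta$, which is his inequality $\eta_\beta(D)\ge0$. He deduced non-existence in the big case. The inequality is now a special case of the valuative criterion [F2, L1, FO, BJ].

By the basepoint-free theorem,
$$-K_X-D\sim_{\mathbb Q}f^*H$$
for a contraction $f:X\to Z$ and an ample $\mathbb Q$-divisor $H$. The following was known about the non-big case.

* KEE metrics exist for small angles if $Z$ is a point [JMR].
* The conjecture is false in general [FLSZZ]. The surface case has been settled using the classification [CR, CRZ, FLSZZ, F3]; see [J] for disconnected boundaries.
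* Existence for all small angles implies that the generalized pair $(Z,B+M)$ given by the canonical bundle formula is K-semistable [FLSZZ, §3.2].
* For a fixed klt pair fibred over a curve, Hattori [H, Theorem D] computed the limit of $\delta$ as the polarization collapses to the base.

To my knowledge, no general sufficient condition in terms of the base was known when $\dim Z>0$.

### New results

For an lc pair $(X,\Delta)$, a contraction $f:X\to Z$ and an ample $H$ on $Z$, put
$$\delta_Z=\inf_{v|_Z\text{ nontrivial}}\frac{A_{X,\Delta}(v)}{S(H;v|_Z)},\qquad \inf\emptyset=\infty. \tag{1}$$
By the definition of the discriminant, $A_{Z,B+M}(w)=\min\{A_{X,\Delta}(v):v|_Z=w\}$. So $(Z,B+M)$ is K-semistable in the sense of [FLSZZ] if and only if $\delta_Z\ge1$. It is uniformly K-stable if and only if $\delta_Z>1$.

**Theorem A.** *Let $(X,D)$ be a projective plt pair, with $D$ a $\mathbb Q$-Cartier prime divisor and $L_\beta$ ample for $0<\beta\ll1$. Let $f,H$ be as above and define $\delta_Z$ using $\Delta=D$. Put $d=\dim X-\dim Z$ and $\delta(\beta)=\delta(X,(1-\beta)D)$.*

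1. *If $d=0$, then $\delta_Z=0$ and $\delta(\beta)=\beta/S(L_\beta;\operatorname{ord}_D)$ for all small $\beta$. Thus Fujita's divisor is an optimal destabilizer.*
2. *If $d=1$, then $\lim_{\beta\to0}\delta(\beta)=\delta_Z$ when $\delta_Z\le1$, and $\liminf_{\beta\to0}\delta(\beta)>1$ when $\delta_Z>1$.*
3. *If $d\ge2$, then*
$$\lim_{\beta\to0}\delta(\beta)=\min\{d+1,\ \delta_Z\}.$$

*In particular, $\liminf_{\beta\to0}\delta(\beta)>1$ if and only if $\delta_Z>1$.*

**Corollary.** *If $X$ and $D$ are smooth and $(Z,B+M)$ is uniformly K-stable, then $X$ has a KEE metric of angle $2\pi\beta$ along $D$ for every sufficiently small real $\beta>0$.*

For general boundaries, let $(X,\Delta_0)$ be a projective lc pair with $-(K_X+\Delta_0)$ nef. Let $(X,\Delta_1)$ be klt with $N=-(K_X+\Delta_1)$ ample. Put
$$\Delta_\beta=(1-\beta)\Delta_0+\beta\Delta_1,\qquad A_i=A_{X,\Delta_i}\quad(i=0,1).$$
For example, $\Delta_0=\sum D_i$ and $\Delta_1=\sum(1-b_i)D_i$ give cone angles $2\pi b_i\beta$. Again $-(K_X+\Delta_0)\sim_{\mathbb Q}f^*H$, and we define $\delta_Z$ using $\Delta_0$.

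Let $K=\mathbb C(Z)$ and let $X_K$ be the generic fibre. An *lc place* is a nontrivial valuation $u$ with $A_0(u)=0$. It is *horizontal* if it is trivial on $K$, and *vertical* otherwise. Set
$$\delta_K=\inf_{u\text{ horizontal lc place}}\frac{A_1(u)}{S(N_K;u)}.$$
This is an infimum over a finite-dimensional set, the dual complex of the generic fibre. Define $\delta_{\bar K}$ in the same way, using the lc places of the geometric generic fibre.

**Theorem B.** *Put $\delta(\beta)=\delta(X,\Delta_\beta)$ and $\delta_*=\min\{\delta_Z,\delta_K\}$.*

1. *Suppose there is a vertical lc place. Then, for small $\beta$, the infimum defining $\delta(\beta)$ may be restricted to lc places, and*
$$\delta(\beta)=\kappa\beta+O(\beta^2),\qquad \kappa=\inf_{u\text{ vertical lc place}}\frac{A_1(u)}{S(H;u|_Z)}\in(0,\infty).$$
2. *If there is no vertical lc place, then*
$$\min\{\delta_Z,\delta_{\bar K}\}\le\liminf_{\beta\to0}\delta(\beta)\le\limsup_{\beta\to0}\delta(\beta)\le\delta_*.$$
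3. *In all cases, $\lim\delta(\beta)=\delta_*$ if $\delta_*\le1$, and $\liminf\delta(\beta)>1$ if $\delta_*>1$.*

The same method extends Hattori's formula for $\delta$ to every base, with a rate of convergence.

**Theorem C.** *Let $(X,\Delta)$ be a projective klt pair and $f:X\to Z$ any contraction. Let $H$ and $N$ be ample $\mathbb Q$-divisors on $Z$ and $X$. There is a constant $C$ such that*
$$\bigl|S(f^*H+\varepsilon N;v)-S(H;v|_Z)\bigr|\le C\varepsilon\,A_{X,\Delta}(v)$$
*for all $0<\varepsilon\le1$ and all divisorial $v$. Hence $|\delta(X,\Delta;f^*H+\varepsilon N)^{-1}-\delta_Z^{-1}|\le C\varepsilon$.*

**The borderline.** When $\delta_*=1$ we prove $\delta(\beta)\to1$, but we do not determine the sign of $\delta(\beta)-1$. The base cannot determine it. The surfaces in [FLSZZ, §2] all have base $(\mathbb P^1,\frac12[0]+\frac12[\infty])$, for which $\delta_Z=1$. For small angles, some are K-unstable, some are strictly K-semistable, and some are K-stable. So the hypothesis of the Corollary cannot be weakened to K-semistability.

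**Method.** The difficulty is to bound $S$ from above, uniformly in $v$, while the volume collapses and the pair ceases to be klt. We do this with a generalized Wronskian along the fibres, a device familiar from Roth's lemma. We combine it with Okounkov's leading exponents and with bases compatible with two filtrations, as in [Z1, AZ]. The estimates of §3 are variants of the Izumi-type inequalities in [BFJ, L2].

## 2. Notation and quoted results

A *contraction* is a morphism $f$ of normal projective varieties with $f_*\mathcal O_X=\mathcal O_Z$. The boundaries $\Delta,\Delta_0,\Delta_1$ are effective $\mathbb Q$-divisors.

A *valuation* means $c\cdot\operatorname{ord}_G$, where $G$ is a prime divisor over the variety and $c\in\mathbb Q_{\ge0}$. For the trivial valuation, $A=S=0$. The restriction $v|_Z$ to $\mathbb C(Z)$ is again a valuation in this sense [BHJ, Lemma 4.1]. We evaluate $v$ on rational sections of a line bundle using a local generator at the centre of $v$.

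For a finite-dimensional space $U$ of global sections, put
$$\mathcal F_v^\lambda U=\{s:v(s)\ge\lambda\},\qquad \Sigma_v(U)=\int_0^\infty\dim\mathcal F_v^\lambda U\,d\lambda .$$
Every linearly independent family in $U$ satisfies $\sum v(s_i)\le\Sigma_v(U)$. Equality holds for a basis compatible with $\mathcal F_v$. Any two filtrations of $U$ have a common compatible basis.

For an ample $\mathbb Q$-divisor $L$, or the pullback of one under a contraction, put
$$S(L;v)=\lim_m\frac{\Sigma_v(H^0(mL))}{m\,h^0(mL)},$$
where $m$ is sufficiently divisible. For $L$ ample,
$$S(L;\operatorname{ord}_G)=\frac1{\operatorname{vol}(L)}\int_0^\infty\operatorname{vol}(L-xG)\,dx,$$
and this extends continuously to real ample classes. Put $\delta(X,\Delta;L)=\inf A_{X,\Delta}(v)/S(L;v)$, over nontrivial $v$. We omit $L$ when $L=-(K_X+\Delta)$.

We use three results on stability.

* **(Q1)** [F2, L1, FO, BJ] A log Fano pair is K-semistable if and only if $\delta\ge1$. It is uniformly K-stable if and only if $\delta>1$.
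* **(Q2)** If $X,D$ are smooth, $\beta\in(0,1)$, $L_\beta$ is ample and $\delta(X,(1-\beta)D)>1$, then a KEE metric of angle $2\pi\beta$ exists. A bounded weak solution is given by [DZ, Theorem 1.2], and it has cone singularities by [GP].
* **(Q3)** [Z2, Theorem 1.2] Consider a log Fano pair over a field of characteristic zero whose base change to the algebraic closure has $\delta<1$. Then that $\delta$ is the infimum of $A/S$ over Galois-invariant divisorial valuations.

Result (Q3) is needed only for Theorem B(3).

## 3. A uniform Izumi inequality

In this section the ground field is any algebraically closed field of characteristic zero. Let $Y$ be a smooth projective variety of dimension $n$, and let $E=\sum E_i$ be a reduced snc divisor, possibly zero. Put
$$a(v)=A_{Y,E}(v)\ge0 .$$
The *strata* are $Y$ and the components of intersections of the $E_i$. Let $T(v)$ be the smallest stratum containing the centre of $v$. Let $\rho v$ be the monomial valuation at the generic point of $T(v)$ with weights $v(E_i)$; it is trivial if $T(v)=Y$. Then $a(\rho v)=0$, and $\rho v\le v$ on effective divisors.

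**Lemma 1.** *Let $\theta$ be a section of $T_Y(-\log E)$ near the generic point of the centre of $v$. Then $v(\theta h)\ge v(h)-a(v)$ for every rational function $h\neq0$.*

*Proof.* We may assume $v=\operatorname{ord}_G$, with $G$ on a smooth model $Y'\to Y$. Let $O=\mathcal O_{Y',G}$, with uniformizer $y$. The inclusion of free $O$-modules
$$\Omega:=\Omega^1_Y(\log E)\otimes O\ \subset\ \Omega':=\Omega^1_{Y'}(\log G)\otimes O$$
has determinant of order $a(v)$. By Cramer's rule, $y^{a(v)}\Omega'\subset\Omega$. Since $dh/h\in\Omega'$, pairing with $\theta$ gives $y^{a(v)}\theta(h)/h\in O$. ∎

For $t\in\mathbb Q_{\ge0}^n$, order $\mathbb N^n$ first by $\langle t,\alpha\rangle$, then by $|\alpha|=\sum\alpha_i$, then lexicographically. This is a well-order compatible with addition. For a nonzero power series $h$, let $\nu_t(h)$ be the least exponent occurring in $h$. Then $\nu_t(hh')=\nu_t(h)+\nu_t(h')$. The monomial valuation with weights $t$ takes the value $\langle t,\nu_t(h)\rangle$ on $h$.

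**Lemma 2.** *Let $P$ be an effective divisor on $Y$, and regard $H^0(\ell P)$ as a space of rational functions. There is $C=C(Y,P)$ with the following property. Suppose $z_1,\dots,z_n\in H^0(P)$ are local coordinates centred at a point $p$, and $0\ne h\in H^0(\ell P)$ is regular at $p$, with $\ell\geq1$. Then $|\nu_t(h)|\le C\ell$ for every $t$.*

*Proof.* Choose $c$ with $h^0(jP)\le cj^n$ for all $j\ge1$, and an integer $C\ge2^nc\,n!$. The functions $z^\gamma h^i$ with $|\gamma|\le C\ell$ and $0\le i\le C$ lie in $H^0(2C\ell P)$. Their number is at least
$$(C+1)(C\ell)^n/n!>c(2C\ell)^n.$$
So there is a nontrivial relation $\sum_i p_i(z)h^i=0$ with $\deg p_i\le C\ell$. Two nonzero terms, with indices $i<j$, must have the same least exponent. Hence $(j-i)\nu_t(h)=\nu_t(p_i)-\nu_t(p_j)$, and $|\nu_t(h)|\le C\ell$. ∎

**Lemma 3.** *For each line bundle $\mathcal L$ on $Y$ there is $C$ such that, for all $v$, all $\ell\geq1$ and all $0\ne s\in H^0(\mathcal L^\ell)$,*
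$$\rho v(s)\le v(s)\le\rho v(s)+C\ell\,a(v).$$

*Proof.* Cover $Y$ by finitely many charts on which $\mathcal L$ has a generator $\sigma$. Choose them with étale coordinates $z_i$ such that each component of $E$ meeting the chart is cut out by a coordinate. For each chart, fix an effective $P\ge\operatorname{div}\sigma$ with all $z_i\in H^0(P)$.

Let $p$ be a general closed point of the centre of $v$. Choose a chart containing $p$ and subtract constants so that $z_i(p)=0$. Say $E=\{z_1\cdots z_q=0\}$ near $p$. Put $t_i=v(z_i)$ for $i\le q$ and $t_i=0$ for $i>q$. Lemma 1, applied to $z_i\partial_i$ for $i\le q$ and to $\partial_i$ for $i>q$, gives
$$v(\partial_ih)\ge v(h)-t_i-a(v)$$
for every rational function $h$.

Take $h=s/\sigma^\ell$ and $\alpha=\nu_t(h)$. Then $\partial^\alpha h$ is a unit at $p$, so
$$0=v(\partial^\alpha h)\ge v(s)-\langle t,\alpha\rangle-|\alpha|\,a(v).$$
Finally, $\langle t,\alpha\rangle=\rho v(s)$, and $|\alpha|\le C\ell$ by Lemma 2. ∎

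We record three consequences. The constants do not depend on $v$.

* **(I1)** If $G$ is a fixed divisor whose support does not contain $T(v)$, then $|v(G)|\le Ca(v)$.
* **(I2)** If $P$ is a fixed effective divisor, then $|v(h)-\rho v(h)|\le C\ell\,a(v)$ for all nonzero rational functions $h\in H^0(\ell P)$. In particular, $a(v)=0$ if and only if $v=\rho v$.
* **(I3)** If $L$ and $P-L$ are semiample, then $S(L;v)\le S(L;\rho v)+Ca(v)$, with $C$ depending on $P$ but not on $L$.

For (I1), apply Lemma 3 to the components of $G$. For (I2), apply it to $\operatorname{div}h+\ell P$ and to $\ell P$. For (I3), multiply sections of $mL$ by a section of $m(P-L)$ that does not vanish at the centre of $v$, and apply Lemma 3 to the products.

## 4. Expected vanishing orders on a fibration

Let $f:X\to Z$ be a contraction of relative dimension $d$. Let $H,N$ be ample $\mathbb Q$-divisors on $Z,X$, and put $H_\varepsilon=f^*H+\varepsilon N$. Let $Y\to X$ be a projective resolution, $E$ a reduced snc divisor on $Y$, and $g:Y\to Z$ the induced map. We also write $N$ for its pullback to $Y$.

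Since $f$ is a contraction, the geometric generic fibre $Y_{\bar K}$ is smooth and irreducible. For each stratum $T$ dominating $Z$, fix a point $p\in Y_{\bar K}(\bar K)$ whose image $p_0\in Y_K\subset Y$ lies on $T$ and on no smaller stratum.

Suppose $T(v)=T$. Then $u=\rho v$ is trivial on $K$. Let $\bar u$ be the monomial valuation on $Y_{\bar K}$ with the same weights along the components of $E_{\bar K}$ through $p$. It extends $u$.

**Proposition 4.** *There is $C$ with the following property. Let $0<\varepsilon\le1$, and let $v$ be a valuation such that $T(v)$ dominates $Z$. Put $w=v|_Z$ and $u=\rho v$. Then*
$$-C\varepsilon a(v)\le S(H_\varepsilon;v)-S(H;w)\le\varepsilon S(N_{\bar K};\bar u)+C\varepsilon a(v)+C\varepsilon^2v(E), \tag{2}$$
$$\bigl|S(H_\varepsilon;u)-\varepsilon S(N_K;u)\bigr|\le C\varepsilon^2v(E). \tag{3}$$

*Proof.* By scaling and continuity, we may assume that $H,N$ are very ample and $\varepsilon$ is rational. There are finitely many strata, so we fix $T=T(v)$. Constants $C,c$ below do not depend on $v$, on $\varepsilon$, or on the integers $k,m$. Since $u$ is trivial on $K$, (I3) gives
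$$S(H;w)\le Ca(v). \tag{4}$$

**Step 1: derivatives along the fibres.** Let $E_1,\dots,E_q$ be the components containing $T$. Choose regular parameters $x_1,\dots,x_d$ of $\mathcal O_{Y,p_0}$ such that $x_i$ defines $E_i$ for $i\le q$. They are local coordinates on $Y_{\bar K}$ at $p$. Let $\partial_i=\partial/\partial x_i$. These are commuting $K$-linear derivations of $\mathbb C(Y)$, regular at $p_0$. Put $t_i=v(E_i)$ for $i\le q$ and $t_i=0$ for $i>q$.

Fix a rational section $\sigma$ of $N$ that generates it at $p_0$. Choose an effective divisor $P$ on $Y$, not containing $p_0$, such that:

* $\operatorname{div}\sigma\le P$;
* each $\partial_i$ is a section of $T_Y(P)$;
* $x_i\partial_i$ for $i\le q$, and $\partial_i$ for $i>q$, are sections of $T_Y(-\log E)(P)$.

By (I1), the numbers $v(P)$, $|v(\sigma)|$ and $|v(x_i)-t_i|$ for $i\le q$ are at most $Ca(v)$. Lemma 1 therefore gives $v(\partial_ih)\ge v(h)-t_i-Ca(v)$.

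For $k\gg0$ let $V=H^0(Y_K,kN)$, $r=\dim_KV$ and $\bar V=V\otimes_K\bar K$. Define the $K$-linear operators $\nabla^\alpha s=\partial^\alpha(s/\sigma^k)$. Regarding $s\in V$ as a rational section on $Y$, we obtain
$$v(\nabla^\alpha s)\ge v(s)-\langle t,\alpha\rangle-C(k+|\alpha|)\,a(v). \tag{5}$$
Each $\partial_i$ maps $\mathcal O_Y(jP)$ to $\mathcal O_Y((j+2)P)$. So $\nabla^\alpha$ defines an $\mathcal O_Z$-linear map
$$g_*\mathcal O_Y(kN)\longrightarrow g_*\mathcal O_Y\bigl((k+2|\alpha|)P\bigr). \tag{6}$$

Taylor expansion at $p$ is injective on $\bar V$, because $Y_{\bar K}$ is irreducible. By Gaussian elimination, the set
$$\Gamma=\{\nu_t(s/\sigma^k):0\ne s\in\bar V\}$$
has exactly $r$ elements, and $\dim\mathcal F^\lambda_{\bar u}\bar V=\#\{\alpha\in\Gamma:\langle t,\alpha\rangle\ge\lambda\}$. Using Lemma 2 on $Y_{\bar K}$, we get
$$|\alpha|\le Ck\quad(\alpha\in\Gamma),\qquad \Sigma_{\bar u}(\bar V)=\sum_{\alpha\in\Gamma}\langle t,\alpha\rangle\le Crk\,v(E). \tag{7}$$

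**Step 2: the Wronskian.** Since $N$ is very ample and $k\gg0$, the space $V$ has a $K$-basis $e_1,\dots,e_r$ lying in $H^0(Y,kN)$. We claim that for every $\gamma\in GL_r(K)$, the basis $(e'_j)=(e_j)\gamma$ satisfies
$$\sum_jv(e_j')\le w(\det\gamma)+\Sigma_{\bar u}(\bar V)+Crk\,a(v). \tag{8}$$

Let $W=\det(\nabla^\alpha e_j)_{\alpha\in\Gamma,\,1\le j\le r}$. The map $s\mapsto(\nabla^\alpha s(p))_{\alpha\in\Gamma}$ is injective on $\bar V$, by the definition of $\Gamma$. So $W$ is a unit at $p_0$, and $\rho v(W)=0$. By (6) and (7), $W\in H^0(Y,CrkP)$. Hence (I2) gives
$$v(W)\le Crk\,a(v).$$
By $K$-linearity, $\det(\nabla^\alpha e_j')=W\det\gamma$. Expanding this determinant and using (5) and (7), we find
$$v(W)+w(\det\gamma)\ge\sum_jv(e_j')-\Sigma_{\bar u}(\bar V)-Crk\,a(v).$$
This proves (8).

**Step 3: coordinates of bounded degree.** We construct homomorphisms
$$\ell_1,\dots,\ell_r:g_*\mathcal O_Y(kN)\to\mathcal O_Z(ckH)$$
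with two properties. At the generic point they form a basis of the dual of $V$. Each $\mathcal F_u^\lambda V$ is the common kernel of an initial segment of the list.

Let $Z'\subset Y$ be the closure of $p_0$. The map $g':Z'\to Z$ is surjective and generically finite. So the effective Cartier divisor $P|_{Z'}$ does not dominate $Z$. Choose $0\ne b\in H^0(Z,c_0H)$ whose pullback vanishes on the scheme $P|_{Z'}$. Also fix an embedding of the torsion-free sheaf $g'_*\mathcal O_{Z'}$ into some $\mathcal O_Z(c_1H)^{\oplus e}$.

For $\alpha\in\Gamma$, apply (6), restrict to $Z'$, multiply by $b^{k+2|\alpha|}$, and apply this embedding. By (7), the resulting twist is at most $ck$ for a constant integer $c$. Multiplying by a power of a nonzero section of $H$, we get
$$\Phi_\alpha:g_*\mathcal O_Y(kN)\to\mathcal O_Z(ckH)^{\oplus e}.$$
Its kernel on $V$ is $\{s:\nabla^\alpha s(p)=0\}$. Therefore
$$\bigcap_{\alpha\in\Gamma}\ker\Phi_\alpha=0,\qquad \mathcal F^\lambda_uV=\bigcap_{\alpha\in\Gamma,\ \langle t,\alpha\rangle<\lambda}\ker\Phi_\alpha .$$
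List the components of the $\Phi_\alpha$ in increasing order of $\alpha$. Discard each one that is $K$-linearly dependent on its predecessors. The remaining maps are the required $\ell_j$.

**Step 4: proof of (2).** Let $k=\varepsilon m$, with $m\to\infty$ sufficiently divisible. Put
$$U=H^0(Y,mg^*H+kN),\qquad R_0=H^0(Z,mH),\qquad R_1=H^0(Z,(m+ck)H),$$
and $n_i=\dim R_i$. We have $\bigoplus_jR_0e_j\subset U$, and $(\ell_j)$ embeds $U$ in $R_1^{\oplus r}$. Hence
$$rn_0\le\dim U\le rn_1,\qquad \lim n_1/n_0=(1+c\varepsilon)^{\dim Z}\le1+C\varepsilon. \tag{9}$$
The first inclusion gives $\Sigma_v(U)\ge r\Sigma_w(R_0)$. So $S(H_\varepsilon;v)\ge(1-C\varepsilon)S(H;w)$. With (4), this is the lower bound in (2).

For the upper bound, let $O_w\subset K$ be the valuation ring of $w$, and trivialize $H$ at the centre of $w$. The matrix $(\ell_i(e_j))$ has entries in $O_w$. Column operations in $GL_r(O_w)$ produce a basis $\tilde e_j$ of $V$ with
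$$\ell_i(\tilde e_j)=0\quad(i<j),\qquad v(\tilde e_j)\ge0,\qquad 0\le w(\ell_j(\tilde e_j))<\infty .$$
Let $\mu_j$ be the supremum of $v$ on $\tilde e_j+\sum_{i>j}K\tilde e_i$. Then $\mu_j\ge0$. Choosing one element from each of these sets gives a basis $(e_j)\gamma$ with $w(\det\gamma)=0$. So (8) yields
$$\sum_j\mu_j\le\Sigma_{\bar u}(\bar V)+Crk\,a(v). \tag{10}$$

Say that $0\ne s\in U$ has *level* $j$ if $j$ is the least index with $\ell_j(s)\ne0$. Such an $s$ is the product of $\ell_j(s)/\ell_j(\tilde e_j)$, a rational section of $mH$, and an element of $\tilde e_j+\sum_{i>j}K\tilde e_i$. Thus
$$v(s)\le w(\ell_j(s))+\mu_j .$$

Choose a basis of $U$ compatible with both $\mathcal F_v$ and the filtration by level. Its elements of level $j$ have linearly independent images in $R_1$ under $\ell_j$. In particular there are at most $n_1$ of them. Summing over the basis gives
$$\Sigma_v(U)\le r\,\Sigma_w(R_1)+n_1\sum_j\mu_j .$$
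Divide by $m\dim U\ge mrn_0$, use (9) and (10), and let $m\to\infty$:
$$S(H_\varepsilon;v)\le(1+C\varepsilon)\bigl(S(H;w)+\varepsilon S(N_{\bar K};\bar u)+C\varepsilon a(v)\bigr).$$
By (7), $S(N_{\bar K};\bar u)\le Cv(E)$. Together with (4), this gives the upper bound in (2).

**Step 5: proof of (3).** Let $j=\dim_K\mathcal F_u^\lambda V$. Since $u$ is trivial on $K$, the space $\mathcal F^\lambda_uU$ is the common kernel of $\ell_1,\dots,\ell_{r-j}$ on $U$. Hence
$$\dim U-(r-j)n_1\le\dim\mathcal F_u^\lambda U\le jn_1 .$$
By (9),
$$\left|\frac{\dim\mathcal F_u^\lambda U}{\dim U}-\frac{\dim_K\mathcal F_u^\lambda V}{r}\right|\le\frac{n_1}{n_0}-1 .$$
Both fractions on the left vanish for $\lambda>Ck\,v(E)$, by (7). Integrate over $\lambda$, divide by $m=k/\varepsilon$, and let $m\to\infty$. ∎

## 5. Proofs of the theorems

### Proof of Theorem C

Take a log resolution $Y$ of $(X,\Delta)$, and take $E=0$. Then $T(v)=Y$ and $\rho v$ is trivial for every $v$. Since $(X,\Delta)$ is klt, $a(v)=A_Y(v)\le CA_{X,\Delta}(v)$. So (2) gives the first assertion. Dividing by $A_{X,\Delta}(v)$ and taking suprema gives the second. ∎

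### Proof of Theorem B

Put $\varepsilon=\beta/(1-\beta)$. Then $-(K_X+\Delta_\beta)\equiv(1-\beta)H_\varepsilon$, so
$$\delta(\beta)=\inf_v\frac{A_0(v)+\varepsilon A_1(v)}{S(H_\varepsilon;v)}. \tag{11}$$

Take a common log resolution $Y$ of the two pairs. Write the crepant pullbacks of $\Delta_0$ and $\Delta_1$ as
$$E+G_0\qquad\text{and}\qquad\sum(1-b_i)E_i+G_1 .$$
Here $E=\sum E_i$ is the coefficient-one part of the first pullback, and all $b_i>0$. The divisors $G_0,G_1$ have coefficients less than $1$. They are supported on a divisor $E'$ such that $E+E'$ is reduced and snc.

We have $v(E')\le a(v)$, since $(Y,E+E')$ is lc. Also
$$A_0(v)=a(v)-v(G_0),\qquad A_1(v)=a(v)-v(G_1)+\sum b_iv(E_i).$$
It follows that
$$C^{-1}a(v)\le A_0(v)\le Ca(v),\qquad A_1(v)\ge\sum b_iv(E_i)=A_1(\rho v). \tag{12}$$
In particular, the lc places are the nontrivial $v$ with $v=\rho v$.

For a valuation $v$, put
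$$x=A_0(v),\qquad y=\varepsilon A_1(\rho v).$$
By (12), the numerator in (11) is at least $x+y$. Also $a(v)\le Cx$ and $\varepsilon v(E)\le Cy$. By (I3) with $P=H_1$, and by continuity for irrational $\varepsilon$,
$$S(H_\varepsilon;v)\le Cx+S(H_\varepsilon;\rho v)\qquad(0<\varepsilon\le1). \tag{13}$$

**Part (1).** By (I3) for the zero boundary on $Y$, we have $S(H;v|_Z)\le CA_Y(v)\le C'A_1(v)$. Hence $0<\kappa<\infty$.

Let $\lambda_\varepsilon$ be the supremum of $S(H_\varepsilon;u)/A_1(u)$ over all lc places. Theorem C for $(X,\Delta_1)$ gives $\lambda_\varepsilon=1/\kappa+O(\varepsilon)$. For small $\varepsilon$, (13) gives
$$S(H_\varepsilon;v)\le Cx+\frac{\lambda_\varepsilon}{\varepsilon}\,y\le\frac{\lambda_\varepsilon}{\varepsilon}(x+y).$$
Thus $\delta(\beta)\ge\varepsilon/\lambda_\varepsilon$. But $\varepsilon/\lambda_\varepsilon$ is the infimum in (11) restricted to lc places. So equality holds, which proves (1).

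**Part (2).** Every stratum other than $Y$ is the centre of an lc place. So every stratum dominates $Z$, and Proposition 4 applies to all $v$.

By (4), $\delta_Z>0$. Also $\delta_K,\delta_{\bar K}>0$, by (I3) and (12) applied with the zero boundary on $Y_{\bar K}$, since $S(N_K;u)\le S(N_{\bar K};\bar u)\le CA_1(u)$.

The valuation $\bar u$ is trivial or an lc place of the geometric generic fibre, and $A_1(\bar u)=A_1(\rho v)$. So (2) gives
$$S(H_\varepsilon;v)\le\frac{x}{\delta_Z}+\frac{y}{\delta_{\bar K}}+C\varepsilon(x+y). \tag{14}$$
This proves the lower bound.

For fixed $v$, (2) gives $S(H_\varepsilon;v)\to S(H;v|_Z)$. Hence $\limsup\delta(\beta)\le\delta_Z$. For a fixed lc place $u$, (3) gives $S(H_\varepsilon;u)/\varepsilon\to S(N_K;u)$. Hence $\limsup\delta(\beta)\le\delta_K$.

**Part (3).** If there is a vertical lc place, then $\delta_*=\delta_Z=0$ and part (1) applies. Assume there is none. We first show
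$$\delta_{\bar K}\ge\min\{1,\delta_K\}. \tag{15}$$

Suppose $\delta_{\bar K}<\tau<1$, and fix a small rational $\beta$. The pair $(X_{\bar K},\Delta_{\beta,\bar K})$ is log Fano, with anticanonical class $\beta N_{\bar K}$. Testing on lc places shows that its stability threshold is at most $\delta_{\bar K}$. By (Q3), there is a Galois-invariant valuation $v$ on $X_{\bar K}$ with
$$\varepsilon^{-1}A_0(v)+A_1(v)<\tau S(N_{\bar K};v).$$
Now apply (12) and (I3) on $(Y_{\bar K},E_{\bar K})$. With $u'=\rho v$, they give
$$\varepsilon^{-1}A_0(v)+A_1(u')<\tau S(N_{\bar K};u')+CA_0(v),$$
where $C$ does not depend on $\beta$. Taking $\varepsilon<1/C$, we get $A_1(u')<\tau S(N_{\bar K};u')$. In particular, $u'$ is nontrivial.

The valuation $u'$ is Galois-invariant, since $\rho$ commutes with the Galois action. Its restriction $u$ to $\mathbb C(X)$ is monomial along $E$ with the same weights. So $u$ is a horizontal lc place with $A_1(u)=A_1(u')$. The filtrations defined by $u'$ are Galois-stable and therefore descend to $K$. Thus $S(N_K;u)=S(N_{\bar K};u')$, and $\delta_K<\tau$. This proves (15).

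If $\delta_*\le1$, then (15) gives $\min\{\delta_Z,\delta_{\bar K}\}\ge\delta_*$. Part (2) then shows $\delta(\beta)\to\delta_*$.

Suppose $\delta_*>1$. Then $\delta_{\bar K}\ge1$ by (15). Equality can occur, so we need a second estimate. From (13) and (3),
$$S(H_\varepsilon;v)\le C_0x+\frac{y}{\delta_K}+C\varepsilon y \tag{16}$$
for a constant $C_0$. Add $(1-\theta)$ times (14) to $\theta$ times (16), where $0<\theta<1$:
$$S(H_\varepsilon;v)\le\Bigl(\frac{1-\theta}{\delta_Z}+\theta C_0\Bigr)x+\Bigl(1-\theta+\frac{\theta}{\delta_K}\Bigr)y+C\varepsilon(x+y).$$
For a fixed small $\theta>0$, both coefficients in parentheses are less than $1$. By (11), $\liminf\delta(\beta)>1$. ∎

### Proof of Theorem A and the Corollary

Fix a small rational $b>0$. Apply Theorem B with $\Delta_0=D$ and $\Delta_1=(1-b)D$, so that $\Delta_\beta=(1-b\beta)D$. Since $(X,D)$ is plt, the only lc place up to scaling is $\operatorname{ord}_D$. It has $A_1(\operatorname{ord}_D)=b$.

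If $d=0$, this place is vertical, and Theorem B(1) gives part (1).

If $d\ge1$, then $N_K\sim_{\mathbb Q}bD_K$ is ample, so $D$ is horizontal. Moreover,
$$S(N_K;\operatorname{ord}_D)=\int_0^b(1-x/b)^d\,dx=\frac b{d+1}.$$
Thus $\delta_K=d+1$.

For $d=1$, part (2) follows from Theorem B(3). Here $D_{\bar K}$ consists of two points of $\mathbb P^1$, so $\delta_{\bar K}=1$ and (15) holds without (Q3).

For $d\ge2$, the ample divisor $D_{\bar K}$ is connected. It is normal because the pair is plt [KM, Proposition 5.51]. So it is irreducible, and the same integral gives $\delta_{\bar K}=d+1$. Theorem B(2) now gives part (3).

The Corollary follows from (Q2). By (Q1), the pairs are also uniformly K-stable for small rational $\beta$ whenever $\delta_Z>1$. ∎

## 6. Examples with bases of any dimension

Let $1\le e\le m\le d(d-1)/2$. Let $D\subset X=\mathbb P^m\times\mathbb P^d$ be a general divisor of bidegree $(e,d+1)$. Then $(X,D)$ is asymptotically log Fano, with $Z=\mathbb P^m$ and $H=\mathcal O(m+1-e)$. We claim that
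$$\lim_{\beta\to0}\delta(X,(1-\beta)D)=\min\Bigl\{d+1,\ \frac{m+1}{m+1-e}\Bigr\}>1 .$$

First, every fibre pair $(\mathbb P^d,D_z)$ is lc. By inversion of adjunction, a hypersurface pair is lc at a double point whose quadratic part has rank at least two. So at a non-lc point the constant and linear terms vanish, and the quadratic part has rank at most one. This has codimension $1+d+d(d-1)/2>\dim X$ in the space of fibrewise 2-jets. Hence it occurs nowhere on a general $D$.

Now let $G$ be a prime divisor on a smooth model $Z'\to Z$, and let $D'$ be the pullback of $D$ to $Z'\times\mathbb P^d$. Over the generic point of $G$, the crepant pullback of $D$ is
$$D'+(1-A_Z(G))\,(G\times\mathbb P^d).$$
By inversion of adjunction, the pair with boundary $D'+G\times\mathbb P^d$ is lc there. Hence $A_{Z,B+M}(G)=A_Z(G)$, and
$$\delta_Z=\delta(\mathbb P^m,0;H)=\frac{m+1}{m+1-e}.$$
The claim follows from Theorem A(3). All these pairs therefore carry KEE metrics for every small angle. Each term of the minimum can be the smaller one: take $(m,d)=(6,4)$ with $e=1$ or $e=6$.
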